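\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{A Capacity Ceiling for\\ Bandlimited Wiener Phase Noise Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A signal of bandwidth $W$ is sent through a continuous-time channel with Wiener phase noise of linewidth $\beta$ and white Gaussian noise, and is received in a band of width $B$. The capacity is shown to be bounded in the Signal-to-Noise Ratio (SNR) for every $\beta>0$ and all finite $W$ and $B$. Thus, neither the logarithmic growth of discrete-time phase noise models nor the double-logarithmic growth of discrete-time fading models occurs. For $\beta\le W$ and $B\ge 3W$, the capacity is shown to be $W\log(1+\min\{\SNR,B^3/(\beta^2W)\})$ at every SNR, up to an error of order $W\log\log(B/\beta)$. The converse holds for all input distributions and all decoders. It combines a Fisher information bound for filtered phase noise with a description of the input by its complex zeros. The lower bound is achieved by intensity modulation and a quadratic receiver. For $W\le B<3W$, the leading term of the ceiling is determined to within a factor of two.
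\end{abstract}

\section{Introduction}
The phase of a laser or of a free-running radio oscillator drifts like a Wiener process \cite{Demir,FV}. A basic question is what this drift does to Shannon's formula $W\log(1+\SNR)$ for a bandlimited channel with additive white Gaussian noise (AWGN).

Most answers concern the \emph{discrete-time} model
\begin{align}
Y_k=X_k\,e^{j\Theta_k}+N_k. \label{eq:dt}
\end{align}
Lapidoth \cite{Lapidoth} proved that its capacity grows as $\frac12\log\SNR$ if the phase has a finite differential entropy rate. Barletta and Rini \cite{BRgap} found the capacity to within a constant when the phase is a Gaussian random walk. The model also underlies current receiver designs, see J\"ager and Kramer \cite{JK}.

The physical channel is the \emph{waveform} channel
\begin{align}
R(t)=X(t)\,e^{j\Theta(t)}+N(t). \label{eq:wave}
\end{align}
A receiver must filter $R(t)$ before sampling, and the filter turns phase noise into amplitude noise \cite{FV}. This effect is missing from (\ref{eq:dt}). Ghozlan and Kramer \cite{GK} studied it for time-limited pulses. They suggested that a matched filter produces a regular fading channel, whose capacity grows as $\log\log\SNR$ by a theorem of Lapidoth and Moser \cite{LM}. For rectangular pulses and an integrate-and-dump receiver, they proved that a pre-log of $1/2$ is achievable if the sampling rate grows as $\SNR^{1/3}$. Barletta and Kramer \cite{BKlower} achieved $3/4$ with faster sampling.

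The known converses that match these pre-logs are for an approximate model in which the amplitude noise is deleted, see Barletta and Kramer \cite{BKupper} and Barletta and Rini \cite{BRouter,BRowpn}. For multicarrier signals, phase noise is known to cause an interference floor \cite{Pollet}. Such a floor belongs to a particular input and receiver, and it does not bound the capacity. We know of no earlier upper bound for (\ref{eq:wave}) with bandlimited inputs that grows more slowly than $\log \SNR$.

We study (\ref{eq:wave}) when the transmitter has bandwidth $W$ and the receiver has bandwidth $B$, and we keep the full effect of the filter. We show that the capacity is \emph{bounded} in the SNR, however small the linewidth $\beta$ and however large $B$ may be. We also locate the ceiling. If $\beta\le W$ and $B\ge3W$, then
\begin{align}
C\approx W\log\left(1+\min\left\{\SNR,\ \frac{B^3}{\beta^2W}\right\}\right) \label{eq:intro}
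\end{align}
with an error of order $W\log\log(B/\beta)$ that does not depend on the SNR. In particular, the cubic-root law that appears in \cite{GK} as a sufficient condition is, for bandlimited signals, a limit that no scheme can beat.

Several related ideas appear in other settings. Koch and Lapidoth \cite{KL} found bounded capacity for multipath fading channels with slowly decaying delay profiles. The channel (\ref{eq:wave}) has no delay spread, and its ceiling has a different cause. Durisi, Morgenshtern and B\"olcskei \cite{DMB} derived lower bounds for continuous-time fading channels with a bandlimited receiver. Our receiver is a form of the double-filtering receiver of \cite{FGV,GK}. Our transmitter uses the fact that the intensity of a bandlimited signal retains all of its degrees of freedom, which is known from direct detection \cite{MAS,MS}. Our main contribution is the converse.

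Sec.~\ref{sec:wave} specifies the channel and Sec.~\ref{sec:models} the transmitter and receiver. Sec.~\ref{sec:rates} states the theorems. Sec.~\ref{sec:disc} discusses them and lists what remains open, and Sec.~\ref{sec:conc} concludes. The proofs are in the appendices.

\section{Waveform Phase Noise Channel}\label{sec:wave}
We write $j=\sqrt{-1}$, and $^*$ for complex conjugation. Logarithms are natural. The symbol $\|\cdot\|$ is the Euclidean norm of a vector and the operator norm of a matrix, and $\|\cdot\|_F$ is the Frobenius norm. The letter $c$ is a positive universal constant whose value may change from line to line, and $a\lesssim b$ means $a\le cb$.

In (\ref{eq:wave}), the noise $N(t)$ is white, circularly-symmetric and Gaussian with power spectral density $\sigma_N^2>0$. The phase $\Theta(t)$ is a Wiener process with $\Theta(0)$ uniform on $[-\pi,\pi)$ and
\begin{align}
\E\left[(\Theta(t)-\Theta(s))^2\right]=2\pi\beta|t-s|.
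\end{align}
The input, the phase and the noise are independent. The carrier $U(t)\equiv e^{j\Theta(t)}$ has a Lorentzian spectrum whose full width at half maximum is $\beta$.

\section{Discrete-time Models}\label{sec:models}
\subsection{Transmitter}
Over an interval of length $T$, the transmitter sends
\begin{align}
X(t)=\sum_{|l|\le WT/2}X_l\,e^{j2\pi lt/T},\qquad 0\le t\le T.
\end{align}
The vector $\X=(X_l)$ may have any distribution with $\E\|\X\|^2\le P$. We define $\SNR\equiv P/(\sigma_N^2W)$.

\subsection{Bandlimited Receiver}
The receiver observes the vector $\Y$ of Fourier coefficients
\begin{align}
Y_l=\frac1T\int_0^TR(t)e^{-j2\pi lt/T}dt=\sum_iX_iU_{l-i}+N_l,\qquad |l|\le BT/2 \label{eq:Yl}
\end{align}
where $U_l$ and $N_l$ are the Fourier coefficients of $U(t)$ and $N(t)$ on $[0,T]$. The $N_l$ are independent Gaussians with variance $\sigma_N^2/T$. Equation (\ref{eq:Yl}) is exact. It describes a multicarrier system with about $WT$ active and $BT$ observed subcarriers, and the decoder may process $\Y$ in any way.

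\subsection{Information Rates}
The capacity in nats per second is
\begin{align}
C=\limsup_{T\to\infty}\frac1T\sup I(\X;\Y)
\end{align}
where the supremum is over the admissible inputs. If the receiver is given $\Theta(t)$ and $R(t)$, then it can remove the phase noise. Hence
\begin{align}
C\le W\log(1+\SNR). \label{eq:awgn}
\end{align}

One might suspect that a ceiling is an artifact of using Fourier series. We therefore prove the converse also for a \emph{strictly bandlimited} model in the style of Wyner \cite{Wyner}. There, $X(t)$ is defined on the real line, its Fourier transform vanishes outside $[-W/2,W/2]$, and $\E\int|X(t)|^2dt\le PT$. The receiver observes the Nyquist samples of an ideal lowpass filter,
\begin{align}
\int_{-\infty}^\infty f_l(t)R(t)\,dt,\qquad f_l(t)=\sqrt B\,\frac{\sin\pi(Bt-l)}{\pi(Bt-l)},\qquad 0\le l\le BT. \label{eq:strict}
\end{align}
We denote the capacity of this model by $C_{\rm s}$.

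\section{Information Rates at All SNRs}\label{sec:rates}
For $\beta\le W\le B$, define
\begin{align}
S_1\equiv\min\left\{\SNR,\frac W\beta\right\},\qquad
S_2\equiv\min\left\{\SNR,\frac{B^3}{\beta^2W}\right\},\qquad
\Lambda\equiv\log\left(3+\log\frac B\beta\right).
\end{align}
Theorem~\ref{th:upper} is the converse and Theorem~\ref{th:lower} is the achievability result.

\begin{theorem}[Capacity Ceiling]\label{th:upper}
If $0<\beta\le W\le B$, then at every SNR we have
\begin{align}
\max\{C,C_{\rm s}\}\le W\log\frac{B^3}{\beta^2W}+cW\Lambda. \label{eq:upper}
\end{align}
\end{theorem}
\begin{proof}See Appendix~\ref{app:upper}.\end{proof}

At fixed $P/\sigma_N^2$, the capacity $C$ does not decrease if $W$ or $B$ is increased. We may thus raise both to $\max\{\beta,W,B\}$, and Theorem~\ref{th:upper} gives
\begin{align}
\sup_{\SNR}\,C<\infty\qquad\text{for all } \beta>0 \text{ and all finite } W,B.
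\end{align}

\begin{theorem}[Intensity Modulation]\label{th:lower}
Let $0<\beta\le W\le B$ and $\nu\equiv\min\{1,(B-W)/(2W)\}$. At every SNR we have
\begin{align}
C\ge(1-\nu)W\log(1+S_1)+\nu W\log(1+S_2)-cW\Lambda. \label{eq:lower}
\end{align}
If $B\ge4W$, then $\Lambda$ may be replaced by $1$ in (\ref{eq:lower}).
\end{theorem}
\begin{proof}See Appendix~\ref{app:lower}.\end{proof}

We have $\nu=1$ when $B\ge3W$. By combining (\ref{eq:awgn}), (\ref{eq:upper}) and (\ref{eq:lower}), we obtain the precise form of (\ref{eq:intro}):
\begin{align}
\left|\frac CW-\log\left(1+\min\left\{\SNR,\frac{B^3}{\beta^2W}\right\}\right)\right|\le c\Lambda
\qquad\text{if }\beta\le W\text{ and }B\ge3W. \label{eq:main}
\end{align}
Two limits are of interest. First, fix $\beta\le W$ and let the oversampling factor be $B/W=\SNR^\alpha$ with $\alpha>0$. Then
\begin{align}
\lim_{\SNR\to\infty}\frac{C}{W\log\SNR}=\min\{3\alpha,1\}.
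\end{align}
Second, fix $W\le B$ and let $C_\infty\equiv\sup_\SNR C$. As $\beta\to0$, we have
\begin{align}
1+\nu-o(1)\le\frac{C_\infty}{W\log(W/\beta)}\le2+o(1) \label{eq:narrow}
\end{align}
and the two sides agree if $B\ge3W$.

\section{Discussion}\label{sec:disc}
\begin{enumerate}
\item The $\log\log\SNR$ law of \cite{LM} is achieved by choosing the order of magnitude of each symbol independently. Time-limited pulses permit this. A bandlimited signal can do it on one sampling grid, but a bandlimited receiver prefers no grid. On a randomly shifted grid, the orders of magnitude are fixed by the rough positions of about $WT$ zeros, and these carry a bounded number of nats each. There is no conflict with \cite{GK,BKlower}, where neither the pulses nor the filter are bandlimited and the sampling rate grows with the SNR.

\item The interference that phase noise causes has power proportional to $\beta$ \cite{Pollet}. The ceiling for $B\ge 3W$ corresponds instead to a power proportional to $\beta^2$. The reason is that the two sidebands created by the phase noise cancel in the intensity to first order, provided that the receiver captures both.

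\item For $W\le B<3W$, the two sides of (\ref{eq:narrow}) differ. We conjecture that the lower bound is the right one. To first order, the phase noise disturbs $B+W$ of the $2B$ real dimensions received per second, and our scheme uses all of the other $B-W$. This count is not a proof, because signals with nearly real zeros are disturbed in fewer dimensions.

\item We do not know whether the term $\Lambda$ in (\ref{eq:main}) is needed. The constant $c$ that comes out of the converse is large, so (\ref{eq:main}) is a scaling law rather than a numerical design rule.
\end{enumerate}

\section{Conclusion}\label{sec:conc}
We showed that Wiener phase noise puts a finite ceiling on the capacity of a link whose transmitter and receiver are both bandlimited. If the linewidth is at most the signal bandwidth and the receiver has at least three times that bandwidth, then Shannon's formula holds with the SNR clipped at $B^3/(\beta^2W)$, up to a double-logarithmic term. Beyond this SNR, substantially higher rates require a better oscillator or more bandwidth. The exact ceiling for narrower receivers and for other phase noise spectra remains to be found.

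\appendices

\section{Capacity Ceiling}\label{app:upper}
We prove Theorem~\ref{th:upper} with the help of Lemmas~\ref{lem:fisher} and~\ref{lem:poly} in Appendix~\ref{app:supp}. Here and in Appendix~\ref{app:lower}, $T$ is large, and $O(\cdot)$ and $o(\cdot)$ refer to $T\to\infty$ with all other parameters fixed.

Suppose $\Y=\mathbf S+\mathbf S'+\mathbf N$, where $\mathbf N$ is white Gaussian with variance $v$ per entry and is independent of $(\X,\mathbf S,\mathbf S')$. Then
\begin{align}
I(\X;\Y)&\le I(\X;\mathbf S)+h(\mathbf S'+\mathbf N)-h(\mathbf N)\nonumber\\
&\le I(\X;\mathbf S)+\log\det\left(\mathbf I+\E[\mathbf S'\mathbf S'^\dagger]/v\right). \label{eq:split}
\end{align}
We first use this to remove very small inputs. Let $\tilde\X=\X$ if $\|\X\|\ge1/T$, and otherwise let $\tilde\X$ be a fixed vector of norm $1/T$. Let $\mathbf S$ and $\mathbf S'$ be the noiseless outputs due to $\tilde\X$ and $\X-\tilde\X$. Since $|U(t)|=1$, we have $\|\mathbf S'\|\le2/T$. The last term of (\ref{eq:split}) is thus $O(1/T)$.

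Next, we express $\mathbf S$ through samples. Fix a real, even and smooth function $\hat\varphi$ that equals $1$ on $[-\frac14,\frac14]$, vanishes outside $(-\frac34,\frac34)$, and satisfies $\sum_r\hat\varphi(f+r)=1$. Its inverse Fourier transform has $\varphi(0)=1$ and vanishes at the other integers. Let
\begin{align}
K=\lceil4BT\rceil,\qquad\Delta=T/K,\qquad\varphi_K(t)=\sum_r\varphi(t+rK).
\end{align}
Let $\omega$ be uniform on $[0,\frac12]$ and independent of everything else. For $k=0,\dots,K-1$, define $w_k=e^{j2\pi(k+\omega)/K}$ and
\begin{align}
V_k=\int_0^K\varphi_K(t-k-\omega)\,U(t\Delta)\,dt=\sum_l\hat\varphi(l/K)\,U_l\,w_k^l. \label{eq:V}
\end{align}
The properties of $\hat\varphi$ give $K^{-1}\sum_kV_kw_k^{-l}=U_l$ for $|l|\le K/4$. This range contains every index $l-i$ in (\ref{eq:Yl}). Put $n=2\lfloor WT/2\rfloor$ and $p(w)=\sum_l\tilde X_lw^{l+n/2}$. The $l$th entry of $\mathbf S$ is then
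\begin{align}
\sum_i\tilde X_iU_{l-i}=\frac1K\sum_kp(w_k)V_k\,w_k^{-l-n/2}.
\end{align}
By (\ref{eq:split}) and data processing, we have
\begin{align}
I(\X;\Y)\le I\left(p;(p(w_k)V_k)_k\,\middle|\,\omega\right)+o(1).
\end{align}

The phase increment per sample has variance $\sigma^2=2\pi\beta\Delta\le\pi/2$, and $\sigma^2\to\pi\beta/(2B)$. By Lemma~\ref{lem:fisher}, the vector $V$ is $J$-regular for each $\omega$, where
\begin{align}
J=c\,(B/\beta)^2\left(1+\log(B/\beta)\right)^{24}\ge16.
\end{align}
Moreover, $\E\,|\log\|\tilde\X\||\le\log T+P+1\le n$. Lemma~\ref{lem:poly} therefore applies, with $A=JK/n\to4JB/W$. Dividing its bound by $T$ yields
\begin{align}
C\le W\left[\log\frac{4JB}W+\log\log\frac{4JB}W+c\right]. \label{eq:Cup}
\end{align}
Since $B/W\le B/\beta$, this is (\ref{eq:upper}) for $C$.

Consider now the model (\ref{eq:strict}). Fix $0<\epsilon<1$, and put $T'=(1+\epsilon)T$, $K=\lceil4BT'\rceil$ and $\Delta=T'/K$. For all integers $k$, let $t_k=(k+\omega)\Delta$ and $V_k=\int\varphi(t-k-\omega)U(t\Delta)dt$. The product $f_lX$ is integrable and its spectrum lies in $[-\frac1{4\Delta},\frac1{4\Delta}]$. It thus equals $\sum_kf_l(t_k)X(t_k)\varphi((t-t_k)/\Delta)$, and the $l$th noiseless output is
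\begin{align}
\Delta\sum_kf_l(t_k)X(t_k)V_k. \label{eq:samples}
\end{align}
We condition on $\omega$ and remove two parts of this sum.

The first part consists of the terms with $t_k\notin[0,T]$. Since $|f_l(t)|^2\lesssim B/(1+(Bt-l)^2)$, the singular values $s_i$ of the corresponding matrix $(\sqrt\Delta f_l(t_k))$ satisfy $\sum s_i^2=O(\log T)$. The $V_k$ are bounded, so the energies $E_i$ of $(\sqrt\Delta X(t_k)V_k)$ along the right singular vectors satisfy $\sum E_i=O(T)$. By Hadamard's inequality and $\log(1+x)\le\sqrt x$, the log-determinant in (\ref{eq:split}) for this part is $O(\sum s_i\sqrt{E_i})=O(\sqrt{T\log T})$.

The second part is the error made by replacing $X$ with a periodic signal on $[0,T]$. Let $a(t)$ be the indicator of $[-\epsilon T/2,T+\epsilon T/2]$ convolved with a fixed Schwartz probability density of bandwidth $\epsilon W$. Then $a\ge0$ and $\sum_ra(t+rT')=1$, and $1-a=O(T^{-5})$ on $[0,T]$. The signal $\tilde X(t)=\sum_r(aX)(t+rT')$ has period $T'$ and bandwidth $(1+\epsilon)W$. Its expected power is at most $P$ by Jensen's inequality. On $[0,T]$ we have $|\tilde X-X|\le2(1-a)\sup|X|$, and $\sup|X|^2\le W\int|X|^2$. The expected energy of the error in (\ref{eq:samples}) is therefore $o(1)$. This remains true after we remove very small inputs as before.

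The correlation matrix of a sum of two vectors is at most twice the sum of their correlation matrices. The two parts together thus contribute $o(T)$ to (\ref{eq:split}). What remains is a function of $(\tilde X(t_k)V_k)_{0\le k<K}$. We apply Lemmas~\ref{lem:fisher} and~\ref{lem:poly} with $n=2\lfloor(1+\epsilon)WT'/2\rfloor$ and let $\epsilon\to0$. This gives (\ref{eq:Cup}) for $C_{\rm s}$.

\begin{remark}
The size of the ceiling can be understood as follows. The phase moves by about $\sqrt{\beta/B}$ during one sample. The filtered amplitude fluctuates by the square of this amount, which explains $J\approx(B/\beta)^2$. There are about $B/W$ samples per degree of freedom, so the effective SNR is $JB/W$.
\end{remark}

\section{Intensity Modulation}\label{app:lower}
We prove Theorem~\ref{th:lower}. We may assume that $\SNR\ge4$, since otherwise the bound is negative for large $c$. We may also assume that $B\le W\,\SNR$. Indeed, the receiver can reduce a larger $B$ to $W\,\SNR$, and this changes neither $\nu$ nor $S_2$.

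We leave a guard band $g$. If $B\ge4W$, let $\delta=0$ and $g=B/8$. Otherwise, let $\delta=1/(2+\log(B/\beta))$ and $g=\delta W/2$. Define
\begin{align}
n=2\lfloor(1-\delta)WT/2\rfloor,\qquad L=\lfloor BT/2\rfloor,\qquad n_1=\min\{n,\lfloor(B-W)T/2\rfloor\}.
\end{align}
In both cases we have
\begin{align}
L+1-n_1-n/2\ge gT. \label{eq:guard}
\end{align}

The transmitter draws $Q^n=(Q_1,\dots,Q_n)$ uniformly from the set of complex vectors for which
\begin{align}
0\le\frac P2+2\Re\sum_{m=1}^nQ_me^{j2\pi mt/T}\le P\qquad\text{for all }t. \label{eq:intensity}
\end{align}
By the Fej\'er--Riesz theorem, this trigonometric polynomial equals $|X(t)|^2$ for a signal with coefficients $X_l$, $|l|\le n/2$. We use the minimum-phase factor. Lemma~\ref{lem:volume} in Appendix~\ref{app:supp2} gives
\begin{align}
h(Q^n)\ge n\log(P^2/n)-cn. \label{eq:hQ}
\end{align}

Let $Z_l$, $l\in\mathbb Z$, be the Fourier coefficients of $X(t)U(t)$. Since $|U(t)|=1$, we have $Q_m=\sum_lZ_{l+m}Z_l^*$. The receiver computes
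\begin{align}
\Psi_m=\sum_{l=-L}^{L-m}Y_{l+m}Y_l^*=Q_m-D_m^+-D_m^-+\tilde N_m,\qquad m=1,\dots,n \label{eq:Psi}
\end{align}
where
\begin{align}
D_m^+=\sum_{l>L-m}Z_{l+m}Z_l^*,\qquad D_m^-=\sum_{l<-L}Z_{l+m}Z_l^*
\end{align}
and $\tilde N_m$ collects the terms with additive noise. Since $B\sigma_N^2\le P$, we have
\begin{align}
\sum_{m=1}^n\E|\tilde N_m|^2\lesssim n\left(\frac{P\sigma_N^2}T+\frac{L\sigma_N^4}{T^2}\right)\lesssim\frac{P^2}\SNR. \label{eq:addnoise}
\end{align}
We now fix the input and bound $D_m^+$. The same bounds hold for $D_m^-$ by symmetry.

It\^o's formula gives $dU=-\pi\beta U\,dt+d\Xi$, where $d\Xi=jU\,d\Theta$. Since $|U|=1$, every square-integrable predictable $f$ satisfies
\begin{align}
\E\left|\int f\,d\Xi\right|^2=2\pi\beta\,\E\int|f|^2dt. \label{eq:ito}
\end{align}
Let $\lambda_i=1/(\pi\beta+j2\pi i/T)$. Integration by parts gives $TU_i=\lambda_i[\int_0^Te^{-j2\pi it/T}d\Xi+U(0)-U(T)]$. Hence $Z_l=Z_l'+Z_l''$, where
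\begin{align}
Z_l'=\frac1T\int_0^TF_l\,d\Xi,\qquad Z_l''=\frac{U(0)-U(T)}TF_l(0),\qquad F_l(t)=\sum_iX_{l-i}\lambda_ie^{-j2\pi it/T}.
\end{align}
Let $\sH$ be the matrix $(X_{l-i}\lambda_i)$ with rows $l>L-n_1$. By (\ref{eq:guard}), only the columns $i\ge gT$ are nonzero. For these columns, $|\lambda_i|\lesssim1/g$ and $\sum|\lambda_i|^2\lesssim T/g$. The Toeplitz matrix $(X_{l-i})$ has norm at most $\sup|X(t)|\le\sqrt P$. Therefore, we have
\begin{align}
\|\sH\|^2\lesssim\frac P{g^2},\qquad\|\sH\|_F^2\lesssim\frac{PT}g,\qquad\sum_{l>L-n_1}|F_l(0)|^2\lesssim\frac{PT}g. \label{eq:H}
\end{align}

Our first bound holds for all $m$. The number $D_m^+$ is the $m$th Fourier coefficient of the product of $(XU)^*$ and $\sum_{l>L}Z_le^{j2\pi lt/T}$. By Parseval's identity, (\ref{eq:ito}) and (\ref{eq:H}), we have
\begin{align}
\sum_{m=1}^n\E|D_m^+|^2\le P\sum_{l>L}\E|Z_l|^2\lesssim\frac{P^2\beta}g+o(1). \label{eq:first}
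\end{align}

Our second bound holds for $m\le n_1$, where both factors in $D_m^+$ belong to rows of $\sH$. The part of $D_m^+$ with two factors $Z''$ is $O(1/T)$. Each part with one such factor has second moment
$\lesssim\beta T^{-3}\|\sH\|^2\sum_{l>L-n_1}|F_l(0)|^2=O(T^{-2})$.
These parts contribute $o(1)$ to the total squared error over all $m$.

The remaining part is $D_m'=\sum_{l>L-m}Z'_{l+m}Z_l'^*$. Define $k_m(s,t)=\sum_{l>L-m}F_{l+m}(s)F_l(t)^*$. It\^o's product rule gives
\begin{align}
T^2(D_m'-\E D_m')=\iint_{s<t}k_m(s,t)\,d\Xi(s)\,d\Xi^*(t)+\iint_{t<s}k_m(s,t)\,d\Xi^*(t)\,d\Xi(s).
\end{align}
There is no random diagonal term because $d\Xi\,d\Xi^*=2\pi\beta\,dt$. The identity holds for finite sums over $l$ and extends by $L^2$ convergence of the kernels. The Fourier coefficients of $k_m$ form a product of two submatrices of $\sH$, one transposed and one conjugated. Applying (\ref{eq:ito}) twice, we obtain
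\begin{align}
\E|D_m'-\E D_m'|^2\lesssim\frac{\beta^2}{T^4}\iint|k_m|^2\le\frac{\beta^2}{T^2}\|\sH\|^2\|\sH\|_F^2\lesssim\frac{P^2\beta^2}{g^3T}. \label{eq:var}
\end{align}
The mean is
\begin{align}
\E D_m'=\sum_iX_{i+m}X_i^*\,q(L-i-m),\qquad q(r)\equiv\frac{2\pi\beta}T\sum_{i>r}|\lambda_i|^2.
\end{align}
Thus, $\E D_m'-q(L)Q_m$ is the $m$th Fourier coefficient of the product of $X(t)^*$ and the signal with coefficients $(q(L-i)-q(L))X_i$. By (\ref{eq:guard}), we have $|q(L-i)-q(L)|\lesssim\beta W/g^2$ for $|i|\le n/2$. Parseval's identity and (\ref{eq:var}) now give
\begin{align}
\sum_{m=1}^{n_1}\E|D_m^+-q(L)Q_m|^2\lesssim P^2\left(\frac{\beta^2W}{g^3}+\frac{\beta^2W^2}{g^4}\right)+o(1). \label{eq:second}
\end{align}

Observe that $1-2q(L)\to\frac2\pi\arctan(B/\beta)\ge\frac12$. We estimate $Q_m$ by $\Psi_m/(1-2q(L))$ if $m\le n_1$ and by $\Psi_m$ otherwise. Let $\varepsilon_m$ be the mean squared error. The bounds above are uniform in the input. For $B<4W$, equations (\ref{eq:Psi}), (\ref{eq:addnoise}), (\ref{eq:first}) and (\ref{eq:second}) imply
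\begin{align}
\sum_{m\le n_1}\varepsilon_m\lesssim\frac{P^2}{\delta^4S_2},\qquad\sum_{m>n_1}\varepsilon_m\lesssim\frac{P^2}{\delta S_1}. \label{eq:mse}
\end{align}
It follows that
\begin{align}
I(\X;\Y)&\stackrel{(a)}\ge h(Q^n)-\sum_{m=1}^n\log(\pi e\,\varepsilon_m)\nonumber\\
&\stackrel{(b)}\ge n_1\log(\delta^4S_2)+(n-n_1)\log(\delta S_1)-cn
\end{align}
where $(a)$ holds because Gaussians maximize entropy, and $(b)$ follows from (\ref{eq:hQ}), Jensen's inequality within each group of indices, and $x\log(n/x)\le n$.

The limits of $n_1/T$ and $(n-n_1)/T$ are at least $(\nu-\delta)W$ and $(1-\nu-\delta)W$. We also have $1\le S_1\le S_2\le(B/\beta)^3$, so that $\delta\log S_2\le3$. Since $\log(1/\delta)\le\Lambda$, we obtain (\ref{eq:lower}). For $B\ge4W$ we have $n_1=n$, and the first bound in (\ref{eq:mse}) holds without the factor $\delta^4$. The same steps give $C\ge W\log S_2-cW$.

\begin{remark}
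The law of $(\Psi_m)$ given the input does not depend on $\Theta(0)$. Successive blocks of length $T$ thus form a memoryless channel, and the rate (\ref{eq:lower}) is achieved by ordinary random coding.
\end{remark}

\section{Supporting Lemmas for Appendix~\ref{app:upper}}\label{app:supp}
We call a random vector $V\in\mathbb C^K$ \emph{$J$-regular} if its entries are almost surely nonzero and $\log V\in(\mathbb C/j2\pi\mathbb Z)^K$ has a density $q$ such that
\begin{align}
4\int|\partial_a\sqrt q|^2\le J\|a\|^2\qquad\text{for all }a\in\mathbb C^K. \label{eq:regular}
\end{align}
Here $\partial_a$ is the weak derivative in the direction $a$. In words, the Fisher information about a small change of gain and phase in each sample is at most $J$.

Lemma~\ref{lem:fisher} shows that filtered phase noise is regular with a $J$ that does not depend on $K$. Lemma~\ref{lem:poly} bounds the information that a polynomial can send through regular fading, and Lemma~\ref{lem:dither} supports it. In this appendix, the constants in $O(\cdot)$ are universal.

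\begin{lemma}\label{lem:fisher}
Let $0<\sigma\le2$ and $0\le\omega\le\frac12$, and let $\Theta$ be a Wiener process with variance $\sigma^2$ per unit time. The vector
\begin{align}
V_k=\int_0^K\varphi_K(t-k-\omega)\,e^{j\Theta(t)}dt,\qquad k=0,\dots,K-1
\end{align}
is $J$-regular with $J=c\,\sigma^{-4}\log^{24}(8/\sigma)$. The same is true if $\varphi_K$ is replaced by $\varphi$ and the integral is over the real line.
\end{lemma}

\begin{proof}
We construct a perturbation of the phase path that moves $V$ in a prescribed direction, and then integrate by parts as in Malliavin calculus \cite{Nualart}.

Let $\kappa(k)=\sum_r(1+(k+rK)^2)^{-1}$. Its sum over one period is at most $c$. Since $\hat\varphi$ is smooth with compact support, there is a universal $c_0$ such that
\begin{align}
|\varphi_K^{(r)}(k+t)|\le c_0^{r+1}\kappa(k)\qquad\text{for }|t|\le1,\ r\ge0. \label{eq:kernel}
\end{align}
We use only (\ref{eq:kernel}), the bound $|V_k|\le c$, and $\varphi_K(i-k)=\delta_{ik}$ for $0\le i,k<K$. All three also hold for $\varphi$.

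\emph{Step 1: Gaussian coordinates.}
Let $M$ be the smallest integer with $M\ge2$ and $2^{1-M}\le\sigma$, so that $M\lesssim\log(8/\sigma)$. Let $e_1(t)$ be the integral from $0$ to $t$ of the orthonormal Legendre polynomial of degree $M+1$ on $[0,1]$. Let $e_2(t)=\sqrt3\,t(1-t)$. Both functions vanish at $0$ and $1$, both are bounded by $1$, and their derivatives are orthonormal. Furthermore, $e_1$ is orthogonal to all polynomials of degree less than $M$, and
\begin{align}
\int_0^1e_1^2=\frac1{2(2M+1)(2M+5)},\qquad\int_0^1e_2=\frac1{\sqrt{12}}. \label{eq:e}
\end{align}

Let $\tau\le\min\{1/4,1/(2c_0)\}$ be chosen below, and put $\tau_m=2^{-m}\tau$ and $\sigma_m=\sigma\sqrt{\tau_m}$. To each sample $i$ and level $m\ge0$ we assign the interval $i+\omega+[\tau_m,2\tau_m]$. These intervals lie in $[0,K]$ and do not overlap. The processes
\begin{align}
b_{im}(t)=\frac{\Theta(i+\omega+\tau_m(1+t))-\Theta(i+\omega+\tau_m)}{\sigma_m},\qquad0\le t\le1
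\end{align}
are thus independent standard Wiener processes. For $s=1,2$, let $\xi_{ims}=\int e_s'\,db_{im}$. We have $b_{im}=\xi_{im1}e_1+\xi_{im2}e_2+b_{im}^\circ$. The $\xi_{ims}$ are independent standard Gaussians. They are independent of the $b_{im}^\circ$, of $\Theta(0)$, and of the increments outside the intervals.

Fix a level $m_0$. We treat all quantities as functions of the finitely many $\xi_{ims}$ with $m\le m_0$, with the other variables held fixed, and write $\nabla$ for the gradient. Changing $\xi_{ims}$ changes the path only inside its own interval. In particular, $U_{im}\equiv e^{j\Theta(i+\omega+\tau_m)}$ is held fixed. With $\Phi(t)=\varphi_K(i-k+\tau_m(1+t))$, we have
\begin{align}
\frac{\partial V_k}{\partial\xi_{ims}}=j\sigma_m\tau_mU_{im}\int_0^1\Phi\,e_s\,e^{j\sigma_mb_{im}}\,dt. \label{eq:dV}
\end{align}
By (\ref{eq:kernel}), this implies $\|\nabla V_k\|\le c$.

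\emph{Step 2: One interval.}
Let $\eta_{im}=\int e_1b_{im}$. This is a centered Gaussian, and by (\ref{eq:e}) its standard deviation is at least $\int e_1^2\gtrsim M^{-2}$. Fix a smooth $\chi:\mathbb R\to[0,1]$ that is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Define the cutoff
\begin{align}
\psi_{im}=\chi\left(M^2|\eta_{im}|/\gamma\right)\left[1-\chi\left(\gamma\textstyle\int b_{im}^2\right)\right].
\end{align}
The Gaussian density bound and Markov's inequality give $\Pr[\psi_{im}<1]\lesssim\gamma$. We fix a universal $\gamma$ that makes this probability at most $2^{-10}$. Then $\|\nabla\psi_{im}\|\lesssim M^2$.

Suppose $\psi_{im}>0$, so that $|\eta_{im}|\gtrsim M^{-2}$ and $\int b_{im}^2\le c$. Write $\kappa=\kappa(i-k)$. We have $\Phi=\delta_{ik}+O(\kappa\tau_m)$. Taylor's theorem and the vanishing moments of $e_1$ give
\begin{align}
\left|\int\Phi e_1\right|\lesssim\kappa(c_0\tau_m)^M\lesssim\kappa\,\tau_m2^{1-M}\le\kappa\,\sigma_m\sqrt{\tau_m}.
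\end{align}
By expanding the exponential and using $\sigma_m\le2\sqrt{\tau_m}$, we find
\begin{align}
\int\Phi e_1e^{j\sigma_mb_{im}}&=j\sigma_m\left[\delta_{ik}\eta_{im}+O(\kappa\sqrt{\tau_m})\right]\\
\int\Phi e_2e^{j\sigma_mb_{im}}&=\delta_{ik}/\sqrt{12}+O(\kappa\sqrt{\tau_m}).
\end{align}
Define the vector fields
\begin{align}
\sD_{im1}=-\frac1{\sigma_m^2\tau_m\eta_{im}}\frac\partial{\partial\xi_{im1}},\qquad
\sD_{im2}=\frac{\sqrt{12}}{\sigma_m\tau_m}\frac\partial{\partial\xi_{im2}}. \label{eq:D}
\end{align}
By (\ref{eq:dV}), they move $V_i$ in two perpendicular directions:
\begin{align}
\sD_{im1}V_k=U_{im}\delta_{ik}+O(\kappa M^2\sqrt\tau),\qquad
\sD_{im2}V_k=jU_{im}\delta_{ik}+O(\kappa M^2\sqrt\tau). \label{eq:DV}
\end{align}
We set $\tau=\gamma'M^{-4}$ with a small universal $\gamma'$. The gradient of the integral in (\ref{eq:dV}) is $O(\kappa\sigma_m)$, and $\|\nabla\eta_{im}\|\le c$. Hence, still for $\psi_{im}>0$, we have
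\begin{align}
\|\nabla(\sD_{ims}V_k)\|\lesssim\kappa M^2. \label{eq:gradDV}
\end{align}

\emph{Step 3: One sample.}
We use the first levels at which the cutoff is positive. Let
\begin{align}
\mu_{im}=\psi_{im}\prod_{r<m}(1-\psi_{ir}),\qquad\mu_i=\sum_{m\le m_0}\mu_{im}=1-\prod_{m\le m_0}(1-\psi_{im}).
\end{align}
For $z\in\mathbb C$, define the smooth vector field
\begin{align}
\sZ_i(z)=\sum_{m\le m_0}\mu_{im}\left[\Re(zU_{im}^*)\,\sD_{im1}+\Im(zU_{im}^*)\,\sD_{im2}\right].
\end{align}
By (\ref{eq:DV}), we have
\begin{align}
\sZ_i(z)V_k=\mu_i\delta_{ik}z+\cE_{ki}z,\qquad\|\cE_{ki}\|\le\epsilon\,\kappa(k-i) \label{eq:leak}
\end{align}
where $\cE_{ki}$ is a real-linear map of $\mathbb C$ and $\epsilon=c\sqrt{\gamma'}$. We fix $\gamma'$ so that $\epsilon\sum_{k=0}^{K-1}\kappa(k)\le\frac12$. Note that (\ref{eq:leak}) holds for every phase path.

Let $m_i$ be the first level with $\psi_{im}=1$. The levels are independent, so $\Pr[m_i\ge m]\le2^{-10m}$. For $m>m_i$, the nonnegative smooth function $\mu_{im}$ is zero, and so is its gradient. For every $m$ we have $\|\nabla\mu_{im}\|\lesssim(m+1)M^2$. The coefficients in (\ref{eq:D}) are $O(\sigma^{-2}M^{10}4^m)$. For $|z|\le1$, these facts and (\ref{eq:gradDV}) give
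\begin{align}
\|\sZ_i(z)\|&\lesssim\sigma^{-2}M^{10}4^{m_i},\qquad
\|\nabla\sZ_i(z)\|_F\lesssim\sigma^{-2}M^{12}8^{m_i}, \label{eq:Zi}\\
\|\nabla\cE_{ki}\|_F&\lesssim\kappa(k-i)M^2(m_i+1)^2. \label{eq:gradE}
\end{align}

\emph{Step 4: All samples.}
Fix $a,a'\in\mathbb C^K$, and let $g_k=a_kV_k+a_k'$ and $\alpha_k=|a_k|+|a_k'|$. Both $|g_k|$ and $\|\nabla g_k\|$ are $O(\alpha_k)$. Define
\begin{align}
z=(\mathbf I+\cE)^{-1}g,\qquad\sZ=\sum_i\sZ_i(z_i).
\end{align}
By (\ref{eq:leak}), the Neumann series for the inverse converges. Its $(i,k)$ entry has norm at most $\Gamma(i-k)$, where $\Gamma=\sum_{r\ge0}(\epsilon\kappa)^{\star r}$ and $\star$ is cyclic convolution. The sequence $\Gamma$ is deterministic and has sum at most $2$. We also have $\nabla z=(\mathbf I+\cE)^{-1}(\nabla g-(\nabla\cE)z)$. Minkowski's inequality and (\ref{eq:gradE}) give
\begin{align}
|z_i|\lesssim(\Gamma\star\alpha)_i,\qquad
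\left(\E\|\nabla z_i\|^4\right)^{1/4}\lesssim M^2\left(\Gamma\star\alpha+\Gamma\star\kappa\star\Gamma\star\alpha\right)_i.
\end{align}
Each convolution on the right has Euclidean norm $O(\|\alpha\|)$ by Young's inequality. The fields $\sZ_i$ act on disjoint sets of coordinates, and $\E\,2^{8m_i}\le c$. The product rule, the Cauchy--Schwarz inequality and (\ref{eq:Zi}) therefore give
\begin{align}
\E\|\sZ\|^2+\E\|\nabla\sZ\|_F^2\le c\,\sigma^{-4}M^{24}\|\alpha\|^2\le J\|\alpha\|^2. \label{eq:Znorm}
\end{align}

\emph{Step 5: Integration by parts.}
Let $\xi$ be a standard Gaussian vector, and let the field $\sZ$ and the function $F$ be smooth and bounded with bounded derivatives. With $\delta(\sZ)=\xi\cdot\sZ-\operatorname{div}\sZ$, one has \cite[Sec.~1.3]{Nualart}
\begin{align}
\E[\sZ F]=\E[F\delta(\sZ)],\qquad\E[\delta(\sZ)^2]\le\E\|\sZ\|^2+\E\|\nabla\sZ\|_F^2.
\end{align}
We take $F=f(V)$, where $f$ is real and smooth with compact support. By (\ref{eq:leak}), we have $\sZ V_k=g_k-(1-\mu_k)z_k$. The $z_k$ are uniformly bounded, and $\Pr[\mu_k\ne1]\to0$ as $m_0\to\infty$. In this limit, (\ref{eq:Znorm}) yields
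\begin{align}
\left|\E\left[(\partial_gf)(V)\right]\right|\le\sqrt J\,\|\alpha\|\left(\E f(V)^2\right)^{1/2}. \label{eq:ibp}
\end{align}

For $a=0$, (\ref{eq:ibp}) shows that all first derivatives of the law of $V$ are finite measures. Such a law has a density \cite[Lemma~2.1.1]{Nualart}, so $\log V$ is defined and has a density $q$. Now take $a'=0$ and $f=\tilde f\circ\log$. Then $(\partial_gf)(V)=(\partial_a\tilde f)(\log V)$. By the Riesz representation theorem, $\partial_aq=s_aq$ for a function $s_a$ with $\int s_a^2q\le J\|a\|^2$. This is (\ref{eq:regular}).
\end{proof}

The next lemma replaces regular fading by Gaussian noise of our choice. The passage from Fisher information to mutual information by a logarithmic Sobolev inequality is known, see \cite{Aras}.

\begin{lemma}\label{lem:dither}
Let $u$, $G$ and $V$ be independent random vectors in $\mathbb C^K$, where $G$ is centered Gaussian and $V$ is $J$-regular. Then
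\begin{align}
I(u;u+\log V)\le I(u;u+G)+\frac J2\,\E\|G\|^2.
\end{align}
\end{lemma}

\begin{proof}
Let $\Upsilon=u+G+\log V$. We have
\begin{align}
I(u;u+\log V)&\le I(u;\Upsilon,G)=I(u;\Upsilon)+I(u;G|\Upsilon)\nonumber\\
&\le I(u;u+G)+I(G;G+\log V)
\end{align}
where we used data processing and $I(u;G|\Upsilon)\le I(G;u,\Upsilon)=I(G;G+\log V)$.

Write $G=\sum_r\xi_ra_r$ with finitely many independent real standard Gaussians $\xi_r$, so that $\sum\|a_r\|^2=\E\|G\|^2$. Gross's inequality \cite{Gross} states that $\E[f^2\log(f^2/\E f^2)]\le2\E\|\nabla f\|^2$ for functions $f$ of $\xi$. We apply it to $f=\sqrt{q(y-G)}$ and integrate over $y$. The left side becomes $I(G;G+\log V)$. The right side becomes $2\sum_r\int|\partial_{a_r}\sqrt q|^2\le\frac J2\E\|G\|^2$.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $1\le n\le K$, $J\ge16$ and $A=JK/n$, and suppose that $A^2\le K$. Let $p$ be a random polynomial of degree at most $n$ whose coefficient norm satisfies $\E\,|\log\|p\||\le n$. Let $\omega$ be uniform on $[0,\frac12]$ and $w_k=e^{j2\pi(k+\omega)/K}$. If $(\omega,V)$ is independent of $p$ and $V$ is $J$-regular given $\omega$, then
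\begin{align}
I\left(p;(p(w_k)V_k)_k\,\middle|\,\omega\right)\le n(\log A+\log\log A+c)+c\log A. \label{eq:poly}
\end{align}
\end{lemma}

\begin{proof}
We give the receiver a description of $p$ whose entropy is at most the right side of (\ref{eq:poly}). We then show that only $O(n)$ further nats can be learned.

Call a zero $\zeta$ of $p$ \emph{far} if $|1-|\zeta||\ge A^2/K$, and \emph{near} otherwise. On the unit circle we have
\begin{align}
p(w)=\gamma\,w^d\,e^{F(w)}\prod_{\zeta_i\text{ near}}(w-\zeta_i) \label{eq:factor}
\end{align}
where $\gamma$ is a constant, $0\le d\le n$, and
\begin{align}
F(w)=\sum_{\text{far},\,|\zeta|<1}\log(1-\zeta/w)+\sum_{\text{far},\,|\zeta|>1}\log(1-w/\zeta).
\end{align}

\emph{Step 1: The constant.}
The geometric mean of $|p|$ on the circle is $|\gamma|\prod_i\max\{1,|\zeta_i|\}$, and it lies between $2^{-n}\|p\|$ and $\|p\|$. Near zeros have $|\zeta_i|\le2$, so $\E\,|\log|\gamma||\lesssim n$. We reveal $d$, and we reveal $\log\gamma$ to within $1/A$. The entropy of this data is $O(\log(nA))$.

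\emph{Step 2: The far zeros.}
Regard $F(e^{j2\pi\theta})$ as a function of $\theta\in[0,1]$. It is periodic with mean zero. The second derivative of the term due to $\zeta$ has modulus $4\pi^2|\zeta|/|e^{j2\pi\theta}-\zeta|^2$, whose integral is $4\pi^2|\zeta|/|1-|\zeta|^2|$. Hence
\begin{align}
\int_0^1|F''|\,d\theta\le\rho\equiv4\pi^2nK/A^2.
\end{align}
Each of $\Re F$ and $\Im F$ is thus a difference of two convex functions whose magnitudes and Lipschitz constants are at most $3\rho$. By Bronshtein's theorem \cite{Bronshtein,GS}, this class of convex functions has an $\varepsilon$-net in the supremum norm whose size has logarithm $O(1+\sqrt{\rho/\varepsilon})$. We take $\varepsilon=1/A$. Since $\sqrt{\rho A}\lesssim n/\sqrt J$, we can reveal $F$ to within $O(1/A)$ with $O(n)$ nats.

\emph{Step 3: The near zeros.}
Let $\varrho(\zeta)=K\min_k|\zeta-w_k|$. If $w_{k_0}$ is the closest sample point, then $K|w_k-\zeta|\ge\max\{\varrho,2|k-k_0|\}$, where $|k-k_0|$ is the cyclic distance. It follows that
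\begin{align}
\sum_k\frac1{|w_k-\zeta|^2}\lesssim\frac{K^2}{\min\{\varrho^2,\varrho\}}. \label{eq:sum}
\end{align}
Divide the near region into layers $2^\ell\le\varrho<2^{\ell+1}$, where $-\infty<\ell\le\ell_0\equiv\lfloor\log_2(A^2+\pi)\rfloor$. For a fixed $\zeta$, the random offset $\omega$ gives $\Pr[\varrho<x]\lesssim x$. Thus, every near zero almost surely lies in a layer, and its layer index satisfies
\begin{align}
\E\left[\max\{0,-\ell\}\,\middle|\,p\right]\le c. \label{eq:layer}
\end{align}

In layer $\ell$, choose a maximal $r_\ell$-separated set of \emph{sites}, where
\begin{align}
r_\ell=\frac{\min\{2^\ell,2^{\ell/2}\}}{K\sqrt J}.
\end{align}
The discs of radius $r_\ell/2$ around these sites are disjoint. They lie in $\{\varrho<2^{\ell+2}\}$, which has area $O(\min\{4^\ell,2^\ell\}/K)$. Each layer therefore has $O(JK)$ sites. We assign to each near zero $\zeta_i$ a site $\hat\zeta_i$ in its layer $\ell_i$ with $|\zeta_i-\hat\zeta_i|\le r_{\ell_i}$. We reveal the number of zeros assigned to each site.

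To bound the entropy of these counts, give layer $\ell$ the weight $2^{\ell-1}$ if $\ell<0$ and $1/(2\ell_0+2)$ otherwise. Share this weight equally among its sites. The site weights $\mu_s$ then have sum at most $1$. We use the code that is optimal for independent geometric counts with means $n\mu_s$. Its ideal length is
\begin{align}
\sum_s\log(1+n\mu_s)+\sum_i\log\left(1+\frac1{n\mu_{\hat\zeta_i}}\right)
\le n+\sum_i\left(\log A+\log\log A+c+\max\{0,-\ell_i\}\right).
\end{align}
By (\ref{eq:layer}), the entropy of the counts given $\omega$ is at most $n(\log A+\log\log A+c)$.

\emph{Step 4: The remaining information.}
We condition on $\omega$ and on the data revealed in Steps 1--3. The vector $V$ is still $J$-regular and independent of $p$. We have
\begin{align}
\log\frac{w_k-\zeta_i}{w_k-\hat\zeta_i}=\sum_{m\ge1}x_{im}\,v_{im}(k)
\end{align}
where
\begin{align}
x_{im}=\left(\frac{\zeta_i-\hat\zeta_i}{2r_{\ell_i}}\right)^m,\qquad
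v_{im}(k)=-\frac1m\left(\frac{2r_{\ell_i}}{w_k-\hat\zeta_i}\right)^m.
\end{align}
The vectors $v_{im}$ are known, and $|x_{im}|\le2^{-m}$. Since $2r_{\ell_i}/|w_k-\hat\zeta_i|\le2/\sqrt J\le\frac12$, the bound (\ref{eq:sum}) gives $\sum_m\|v_{im}\|^2\lesssim1/J$. By (\ref{eq:factor}), $p(w_k)$ is a known nonzero number times $e^{u_k}$, where
\begin{align}
u=u^\circ+\sum_{i,m}x_{im}v_{im},\qquad\max_k|u_k^\circ|\lesssim1/A.
\end{align}
The remaining information is thus $I(u;u+\log V)$.

We apply Lemma~\ref{lem:dither} with
\begin{align}
G=A^{-1/2}G^\circ+\sum_{i,m}G_{im}v_{im}
\end{align}
where the $G_{im}$ and the $K$ entries of $G^\circ$ are independent standard complex Gaussians. Since $K/A=n/J$, we have $\E\|G\|^2\lesssim n/J$. The vector $u+G$ is a function of $\sqrt A\,u^\circ+G^\circ$ and the numbers $x_{im}+G_{im}$. The information sent through unit-variance complex Gaussian channels is at most the input energy, so
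\begin{align}
I(u;u+G)\le\E\Big[A\|u^\circ\|^2+\sum_{i,m}|x_{im}|^2\Big]\lesssim\frac KA+n\lesssim n.
\end{align}
Hence $I(u;u+\log V)\lesssim n$. Adding the entropies from Steps 1--3 gives (\ref{eq:poly}).
\end{proof}

\section{Supporting Lemma for Appendix~\ref{app:lower}}\label{app:supp2}
Bounds of the following type go back to Shannon's study of peak-limited signals \cite{Shannon}.

\begin{lemma}\label{lem:volume}
The set of $Q^n\in\mathbb C^n$ that satisfy (\ref{eq:intensity}) has volume at least $e^{-cn}(P^2/n)^n$.
\end{lemma}

\begin{proof}
By scaling, we may take $P=2$ and $T=1$. The constraint is then $\sup|s|\le1$, where $s(t)=2\Re\sum_mQ_me^{j2\pi mt}$. Bernstein's inequality states that $\sup|s'|\le2\pi n\sup|s|$. The constraint therefore holds if $|s|\le\frac12$ at $8n$ equally spaced points.

Let the $Q_m$ be independent circularly-symmetric Gaussians with variance $1/(2n)$, so that each $s(t)$ is standard Gaussian. \v Sid\'ak's inequality \cite{Sidak} states that centered jointly Gaussian variables lie in given symmetric intervals with at least the product of the individual probabilities. The set thus has Gaussian measure at least $e^{-cn}$. The Gaussian density is at most $(2n/\pi)^n$, and the claim follows.
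\end{proof}

\end{document}
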